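# Every Point Set Has Non-Crossing Spanning Trees That Are Far Apart

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flip graph $\mathcal F(P)$ of a set $P$ of $n$ points in general position has the non-crossing spanning trees on $P$ as its vertices. Two trees are adjacent if they differ by the exchange of one edge. Its diameter is at most $2n-4$, and for points in convex position it is at least $\frac{11}{7}n-o(n)$. For an arbitrary point set, the known lower bound is only $n-O(1)$, which comes from counting the edges in which two trees differ.

We prove that every point set has $\operatorname{diam}(\mathcal F(P))\ge\frac54n-o(n)$. If the two exchanged edges must share an endpoint, the bound becomes $\frac32n-o(n)$. Both results come from a structure theorem: every point set spans a convex quadrilateral that has linearly many points beyond each of two opposite sides, and arbitrarily few inside by comparison.

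## 1 Introduction

A reconfiguration problem asks how to turn one object into another by small changes. The objects and the permitted changes form a *flip graph*, and its diameter measures the worst-case cost of the task. For non-crossing graphs on a planar point set, this cost may depend on the position of the points as well as on their number.

We study this dependence for spanning trees. Throughout, $P$ is a set of $n$ points in the plane, no three of them collinear. A *tree on $P$* is a spanning tree whose edges are pairwise non-crossing segments. A *flip* replaces one edge by another so that the result is again a tree on $P$. It is a *rotation* if the two edges share an endpoint. We write $\mathcal F(P)$ for the flip graph, $\mathcal R(P)$ for its spanning subgraph of rotations, and $\operatorname{dist}(T,T')$ for the distance in $\mathcal F(P)$. Logarithms are to base 2.

Avis and Fukuda [6] proved that $\operatorname{diam}(\mathcal F(P))\le 2n-4$. Their flips are rotations, so the bound also holds for $\mathcal R(P)$; see [14]. Hernando, Hurtado, Márquez, Mora, and Noy [12] found two trees at distance $\lfloor\frac32n\rfloor-5$. Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber [9] raised the coefficient to $\frac{14}{9}$ and, together with Dorfer [8], to $\frac{11}{7}$.

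All three lower bounds are for points in convex position. Bjerkevik et al. [9] point out that it is not known how much the diameter varies among point sets of the same size. They show that the radius of $\mathcal F(P)$ is always $n-2$. To our knowledge, it was not known whether some point sets have diameter $n+o(n)$.

The convex constructions do not transfer by passing to subsets. A point set need not contain more than $O(\log n)$ points in convex position, and it need not contain an empty convex heptagon [13].

**Our contributions.** We show that on every point set the diameter exceeds the radius by a linear term.

**Theorem 1.** *There is a constant $c>0$ such that every set $P$ of $n$ points in general position satisfies*
$$\operatorname{diam}(\mathcal F(P))\ \ge\ \tfrac54\,n-O(n/\log^c n).$$

For rotations, the coefficient $\frac32$ of Hernando et al. holds on every point set.

**Theorem 2.** *There is a constant $c>0$ such that every set $P$ of $n$ points in general position satisfies*
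$$\operatorname{diam}(\mathcal R(P))\ \ge\ \tfrac32\,n-O(n/\log^c n).$$

The implied constants do not depend on $P$. Hence the diameters for any two sets of $n$ points differ by a factor of at most $\frac85+o(1)$ for flips, and at most $\frac43+o(1)$ for rotations. For random points we also obtain the coefficient $\frac32$ with unrestricted flips.

**Theorem 3.** *Fix a convex body $K$ in the plane and $\varepsilon>0$. If $P$ consists of $n$ independent uniform points of $K$, then $\operatorname{diam}(\mathcal F(P))\ge(\frac32-\varepsilon)n$ with probability tending to 1.*

These results fall short of a complete answer to the question in [9]. They bound the smallest possible diameter from below but do not determine it. They also leave the bounds for convex position unchanged.

**Organization of the paper.** Section 2 explains the approach and states the structure theorem, Theorem 4. Section 3 derives Theorems 1 and 2 from it, and Section 4 proves it. Section 5 treats random point sets. Section 6 lists open problems.

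### 1.1 Related Work

**Convex position.** Aichholzer et al. [1] were the first to improve the upper bound $2n-4$ by an unbounded term. Bousquet, De Meyer, Pierron, and Wesolek [10] lowered the coefficient to about $1.95$. The bound $\frac53n-3$ is proved in [9] by means of *conflict graphs*, which record which flips must precede others. For rotations, Aichholzer, Dorfer, and Vogtenhuber [4] proved the upper bound $\frac74(n-1)$. Computing the flip distance or the rotation distance is NP-hard [8].

**Parking edges.** An edge that occurs in a flip sequence but in neither end tree is called a *parking edge*. Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber [2, 3] showed that shortest sequences may have to park edges off the convex hull, and may have to flip edges common to both trees. In [2], one parking edge serves two different parts of a tree. This possibility is the reason for the different coefficients in Theorems 1 and 2.

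**Positive-fraction theorems.** Bárány and Valtr [7] showed that, for fixed $k$, every large point set contains $k$ subsets of linear size whose transversals are all in convex position. Their theorem does not bound the number of points lying between the subsets. Theorem 4 provides such a bound for the configuration that we need.

## 2 Outline of Our Approach

The example of Hernando et al. consists essentially of two stars in each tree. We place copies of it so that they are pairwise disjoint and cover almost all of $P$. The following configuration holds one copy.

A *frame* is a convex quadrilateral with vertices $u,v,v',u'$, in this cyclic order, in which the opposite sides $uu'$ and $vv'$ are distinguished. We call these sides its *posts*. The line through each post bounds an open half-plane that contains the interior of the frame. The *slab* is the intersection of these two half-planes.

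The *flank* $F^+$ is the part of the slab strictly beyond the line $u'v'$, as seen from inside the frame. The flank $F^-$ is the part strictly beyond the line $uv$. A *frame of $P$* is a frame whose four vertices belong to $P$.

**Theorem 4.** *There are constants $0<\kappa<1$ and $N_0$ such that the following holds for all integers $N\ge N_0$ and $n\ge N^2$. Every set $P$ of $n$ points in general position has a frame for which*
$$m:=\min\{|P\cap F^+|,\ |P\cap F^-|\}\ \ge\ n/N,$$
*and whose interior contains at most $m/N^{\kappa}$ points of $P$.*

We join $m$ points of each flank to the vertices of the frame and discard the points inside the frame. The remaining points lie in three convex regions that the new edges avoid, and we recurse there. The discarded points are few compared with the points used, so the total loss is $o(n)$.

To prove Theorem 4, we first find a good frame in a random sample of $N$ points. A matching with low crossing number provides many frames with few interior points. If none of them has two sufficiently large flanks, then the sample contains polynomially many points in convex position. Such a polygon provides a long sequence of frames, and one of these is good. The polynomial size is what lets us absorb the logarithmic error in passing from the sample back to $P$.

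## 3 Frames, Locks, and the Diameter

We call the edges of the initial tree $T$ *red* and those of the target tree $T'$ *blue*.

For a frame, choose affine coordinates in which the diagonals lie on the axes and meet at the origin $o$:
$$u=(-a,0),\qquad v'=(a',0),\qquad u'=(0,b),\qquad v=(0,-b'),\qquad a,a',b,b'>0.$$
The part of the slab in the closed second and fourth quadrants lies within the frame. It follows that $F^+$ lies in the open first quadrant and $F^-$ in the open third quadrant. Two further facts are immediate.

- Every point of the slab lies in the closed frame or in a flank.
- Each flank lies on one side of each of the four lines $uv$, $uv'$, $u'v$, $u'v'$.

Let $X\subseteq P\cap F^+$ and $Y\subseteq P\cap F^-$ with $|X|=|Y|=m$. The *lock* of size $m$ on $X$ and $Y$ has

- the red edges $xu$ for $x\in X$ and $yv'$ for $y\in Y$, and
- the blue edges $xv$ for $x\in X$ and $yu'$ for $y\in Y$.

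The points of $X\cup Y$ are its *leaves*, and $u,v,v',u'$ are its *centers*.

**Lemma 5.** *In a lock, no two edges of the same color cross. For all $x\in X$ and $y\in Y$, the edge $xu$ crosses $yu'$, and the edge $xv$ crosses $yv'$.*

*Proof.* Apart from its endpoint $u$, the edge $xu$ lies above the horizontal axis. Apart from $v'$, the edge $yv'$ lies below it. So the two red stars are disjoint. The vertical axis separates the blue stars in the same way.

The edge $xu$ lies in the slab except for $u$. It therefore meets the vertical axis strictly between $o$ and $u'$. Likewise, $yu'$ meets the horizontal axis strictly between $o$ and $u$. In the triangle $uou'$, these two edges join $u$ and $u'$ to interior points of the respective opposite sides, so they cross. The same argument in the triangle $vov'$ applies to $xv$ and $yv'$. ∎

### 3.1 Covering a Point Set by Locks

Two locks are *disjoint* if no edge of one meets an edge of the other, even in an endpoint.

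**Lemma 6.** *Every set $P$ of $n$ points in general position has pairwise disjoint locks whose leaves include all but $O(n/\log^{\kappa/2}n)$ points of $P$.*

*Proof.* Fix $N\ge N_0$ large enough that $4/N\le N^{-\kappa}$. We process subsets $Q\subseteq P$ recursively, starting with $P$. If $|Q|<N^2$, we *abandon* the points of $Q$.

Otherwise, take a frame of $Q$ from Theorem 4, with $m\ge|Q|/N\ge N$. By symmetry, assume that $Y=Q\cap F^-$ has exactly $m$ points. Choose a line $\lambda$ of positive slope through $u$ that contains no other point of $Q$ and has exactly $m$ points of $Q\cap F^+$ below it. Let $X$ be the set of these points, and form the lock on $X$ and $Y$.

Consider the following three pairwise disjoint open convex regions:

1. the half-plane beyond the line $uu'$;
2. the part of the half-plane beyond $vv'$ that is strictly on the frame's side of $uu'$;
3. the part of $F^+$ above $\lambda$.

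The lock avoids the first two regions because it lies in the closed slab. It also avoids the third: the edges at $X$ lie on or below $\lambda$, and the edges at $Y$ avoid the open first quadrant. We recurse on the points of $Q$ in each region. By convexity, all locks produced are pairwise disjoint.

The only points of $Q$ that are neither leaves nor passed to the recursion are the four centers and the points inside the frame. Their number is at most $4+m/N^\kappa\le 2m/N^\kappa$. The lock has $2m$ leaves, so over the entire recursion there are at most $n/N^\kappa$ such points.

Put $\eta=1/N$. We claim that at most $N^2|Q|^{1-\eta}$ points of $Q$ are eventually abandoned. This is clear if $|Q|<N^2$. Otherwise, the three subsets $Q_i$ have total size at most $(1-2\eta)|Q|$. Concavity gives
$$\sum_{i=1}^3|Q_i|^{1-\eta}\ \le\ 3^\eta(1-2\eta)^{1-\eta}|Q|^{1-\eta}\ \le\ |Q|^{1-\eta},$$
where the last step uses $\ln3\le2(1-\eta)$. The claim follows by induction.

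Thus at most $n/N^\kappa+N^2n^{1-1/N}$ points are not leaves. For large $n$, the choice $N=\lfloor\sqrt{\log n}\rfloor$ proves the lemma. ∎

### 3.2 Counting Flips and Rotations

Let $T,T'$ be trees on $P$. If $p$ is a leaf of both, write $e(p)$ for its red edge and $e'(p)$ for its blue edge. Two such points $p,q$ form a *locked pair* if $e(p)$ crosses $e'(q)$ and $e(q)$ crosses $e'(p)$. This is the analogue of a directed 2-cycle in the conflict graph of [9].

The argument for part (i) of the next lemma is due to Aichholzer et al. [2], who apply it to four pairs.

**Lemma 7.** *Suppose that $T,T'$ have $\ell$ disjoint locked pairs, and let $L$ be the set of their $2\ell$ points.*

*(i) Every flip sequence from $T$ to $T'$ has length at least $\frac52\ell$.*

*(ii) Suppose also that no point is adjacent to $L$ in both $T$ and $T'$. Then every rotation sequence from $T$ to $T'$ has length at least $5\ell-n+1$.*

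*Proof.* Two leaves of a tree on at least three points are not adjacent. So the $2\ell$ edges $e(p)$ with $p\in L$ are distinct, and so are the $2\ell$ edges $e'(p)$. Each of them crosses an edge of the other tree, so none belongs to $T\cap T'$.

(i) For a locked pair $\{p,q\}$, consider the first flip that removes $e(p)$ or $e(q)$, say $e(p)$. The resulting tree still contains $e(q)$, so it does not contain $e'(p)$. It therefore has an edge at $p$ that belongs to neither $T$ nor $T'$.

An edge touches at most two pairs. Hence the sequence inserts at least $\ell/2$ distinct edges outside $T\cup T'$. It also inserts the $2\ell$ edges $e'(p)$.

(ii) Follow each red edge through the sequence, regarding every rotation as a move of the removed edge to the inserted one. Different red edges end at different blue edges. Each $e(p)$ with $p\in L$ moves at least once. If it moves exactly once, it turns either about $p$ or about its other endpoint $z$.

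In the first case it becomes $e'(p)$. This cannot happen for both points of a locked pair, since the earlier of the two moves would create a crossing. So the first case occurs at most $\ell$ times.

In the second case it becomes a blue edge at $z$. We have $z\notin L$, and by assumption $z$ has no blue neighbor in $L$. This blue edge thus has no endpoint in $L$, and there are only $n-1-2\ell$ such edges.

The number of moves is therefore at least $4\ell-\ell-(n-1-2\ell)=5\ell-n+1$. ∎

*Proof of Theorems 1 and 2.* Take the locks from Lemma 6, and let $r=O(n/\log^{\kappa/2}n)$ be the number of points that are not leaves of a lock. By Lemma 5, the red edges form a non-crossing forest on $P$ with $r$ components, and so do the blue edges.

Every non-crossing forest is contained in a triangulation of $P$, and hence in a tree on $P$. Extend the two forests to trees $T$ and $T'$ by adding $r-1$ edges to each.

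In every lock, match $X$ to $Y$ arbitrarily. This gives $(n-r)/2$ disjoint pairs. Discard the at most $4r$ pairs touched by an added edge. By Lemma 5, the remaining $\ell\ge n/2-5r$ pairs are locked.

The red neighbors of these pairs are centers of type $u$ or $v'$, and their blue neighbors are centers of type $v$ or $u'$. Since the locks are disjoint, no point is of both kinds. Both parts of Lemma 7 apply and give the theorems with $c=\kappa/2$. ∎

## 4 Proof of Theorem 4

Let $Q$ be a finite point set in general position. For a frame of $Q$ with $q$ points of $Q$ in its interior, define its *quality* as
$$\frac{\min\{|Q\cap F^+|,\ |Q\cap F^-|\}}{q+1}.$$
We show that every large $Q$ has a frame of quality at least $|Q|^\beta$, for a constant $\beta>0$. We then apply this to a random sample of $P$.

### 4.1 Frames in a Convex Polygon

**Lemma 8.** *Let $|Q|=N$ and $H\ge1$. Suppose that every frame of $Q$ has quality less than $H$. If $Q$ contains $2g$ points in convex position, then $g\le2H\log N+3$.*

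*Proof.* We may assume $g\ge3$. Let the points be $z_1,\dots,z_{2g}$ in cyclic order. For $1\le i\le g-1$, let frame $i$ have the posts $z_iz_{i+1}$ and $z_{2g-i}z_{2g+1-i}$. These frames have disjoint interiors. Let $w_i$ be one more than the number of points inside frame $i$, and put
$$A_i=\sum_{j<i}w_j,\qquad B_i=\sum_{j>i}w_j.$$
Then $A_2\ge1$ and $A_g\le N$.

The posts of frame $i$ are sides of the convex $2g$-gon, so the rest of the polygon lies in its slab. One flank contains $z_j$ and the interior of frame $j$ for every $j<i$. The other contains $z_{j+1}$ and the interior of frame $j$ for every $j>i$. The assumption therefore gives $\min\{A_i,B_i\}<Hw_i$.

After reversing the order of the frames if necessary, we have $A_i\le B_i$ for at least $(g-1)/2$ indices $i$. At least $(g-3)/2$ of these satisfy $i\ge2$. For each of them,
$$A_{i+1}=A_i+w_i>(1+1/H)A_i.$$
Consequently $N\ge(1+1/H)^{(g-3)/2}\ge2^{(g-3)/(2H)}$. ∎

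### 4.2 A Frame of Polynomial Quality

We use two published results.

**Theorem 9** (Chazelle and Welzl [11]). *Every set of $N$ points in general position in the plane has a matching of $\lfloor N/2\rfloor$ segments such that every line crosses $O(\sqrt N)$ of them.*

**Theorem 10** (Alon, Pach, Pinchasi, Radoičić, and Sharir [5]). *Fix a symmetric relation on $\mathbb R^d$ that is given by a Boolean combination of finitely many polynomial inequalities. There is an $\alpha>0$ such that every set of $k$ points of $\mathbb R^d$ has a subset of size at least $k^\alpha$ in which either all pairs or no pairs of distinct points are related.*

**Proposition 11.** *There is a constant $0<\beta<1$ such that, for all sufficiently large $N$, every set $Q$ of $N$ points in general position has a frame of quality at least $N^\beta$.*

*Proof.* We will apply Theorem 10 to three fixed relations on $\mathbb R^4$. Let $\alpha\le1$ be an exponent that is valid for all three, and put $\beta=\alpha^3/20$. Suppose that every frame of $Q$ has quality less than $N^\beta$. Rotate the plane so that all points have distinct $x$-coordinates, and let $M$ be a matching of $Q$ from Theorem 9.

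**Step 1: Most pairs of segments form frames with few interior points.** Call a pair $\{s,t\}\subseteq M$ *bad* if the line through one segment crosses the other. There are $O(N^{3/2})$ bad pairs. Any other pair forms the posts of a frame. Let $q(s,t)$ be the number of points inside this frame.

A point $z\in Q$ inside a frame lies in one of the triangles $uu'v'$ and $vv'u$. Hence $z$ and an endpoint of one post span a line that crosses the other post. There are at most $N^2$ choices for $z$ and the endpoint, and then $O(\sqrt N)$ choices for the crossed post. Thus
$$\sum_{\{s,t\}\text{ not bad}}\bigl(q(s,t)+1\bigr)=O(N^{5/2}).\tag{1}$$

**Step 2: A subfamily that avoids the small flanks.** For each of these frames, designate a flank with the fewest points as *small*. By our assumption, it contains fewer than $N^\beta(q(s,t)+1)$ points.

Call three segments of $M$ a *bad triple* if two of them are the posts of a frame and the third has an endpoint in its interior or in its small flank. By (1), there are $O(N^{5/2+\beta})$ bad triples.

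Choose $k=\lfloor N^{1/7}\rfloor$ segments of $M$ uniformly at random. The expected number of bad pairs and bad triples among them is
$$O\bigl(N^{3/2}(k/N)^2+N^{5/2+\beta}(k/N)^3\bigr)=O\bigl(N^{-3/14}+N^{\beta-1/14}\bigr)=o(1).$$
So some set $M_1$ of $k$ segments contains neither a bad pair nor a bad triple.

**Step 3: An ordered subfamily.** Let $p_s$ be the left endpoint of a segment $s$, and order the segments by the $x$-coordinates of these endpoints. For $s<t$, consider the two conditions

- $p_t$ lies above the line through $s$, and
- $p_s$ lies above the line through $t$.

Regard segments as points of $\mathbb R^4$. Each condition then defines a relation on unordered pairs to which Theorem 10 applies. Two applications give $M_2\subseteq M_1$ with $|M_2|\ge k^{\alpha^2}$ such that each condition holds either for all pairs in $M_2$ or for none.

Let $s<r<t$ be segments of $M_2$. Then $p_r$ and $p_t$ lie on the same side of the line through $s$. Likewise, $p_r$ and $p_s$ lie on the same side of the line through $t$. Hence $p_r$ lies in the slab of the frame with posts $s,t$. Since there is no bad triple, $p_r$ lies in the flank that is not small. This flank lies on one side of the line $p_sp_t$.

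Write $p_1,\dots,p_h$ for the left endpoints of the segments in $M_2$, from left to right. We have shown:
$$\text{for all }i<j,\text{ the points }p_{i+1},\dots,p_{j-1}\text{ lie on one side of the line }p_ip_j.\tag{2}$$

**Step 4: A large convex polygon.** Regard the pairs $(p_i,p_{i+1})$ with odd $i<h$ as points of $\mathbb R^4$. For odd $i<j$, call the two pairs related if $p_{i+1}$ lies above the line $p_ip_j$. Theorem 10 gives a set $I$ of at least $\lfloor h/2\rfloor^\alpha$ odd indices on which this relation is constant.

By (2), either the middle point of every triple from $\{p_i:i\in I\}$ lies above the line through the other two, or it always lies below. These points are therefore in convex position. For large $N$, there are at least $N^{\alpha^3/8}$ of them.

On the other hand, Lemma 8 with $H=N^\beta$ allows only $O(N^{\alpha^3/20}\log N)$ points in convex position. This is a contradiction. ∎

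### 4.3 From a Sample to the Whole Set

*Proof of Theorem 4.* Put $\kappa=\beta/2$ and $t=5\log N$, where $N$ is sufficiently large. Draw $N$ points of $P$ independently and uniformly. Since $n\ge N^2$, they are distinct with probability greater than $1/2$.

Fix four indices of the sample, in order, and condition on the corresponding points. Suppose that they form a frame, and let $R$ be its interior or one of its flanks. Put $\mu=|P\cap R|/n$. The number $Z$ of sample points in $R$ is binomial with parameters $N-4$ and $\mu$. Hence
$$\mathbb E\,2^Z=(1+\mu)^{N-4}\le2^{2N\mu},\qquad \mathbb E\,2^{-Z}=(1-\mu/2)^{N-4}\le2^{-N\mu/2}.$$
By Markov's inequality, the bounds
$$N\mu/2-t\ <\ Z\ <\ 2N\mu+t\tag{3}$$
fail with probability at most $2\cdot2^{-t}=2N^{-5}$.

There are at most $N^4$ choices of indices, with three regions for each. So, with probability at least $1-6/N$, the bounds (3) hold for the interior and both flanks of every frame of the sample. Fix a sample $Q$ of $N$ distinct points with this property.

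Take a frame of $Q$ from Proposition 11. Let $Z^\pm,\mu^\pm$ refer to its flanks and $Z^0,\mu^0$ to its interior. Then $Z^\pm\ge N^\beta(Z^0+1)\ge2t$. By (3),
$$\mu^\pm>\frac{Z^\pm-t}{2N}\ge\frac{N^\beta(Z^0+1)}{4N}\ge\frac1N,\qquad \mu^0<\frac{2(Z^0+t)}{N}\le\frac{2t(Z^0+1)}{N}.$$
Thus $m=n\min\{\mu^+,\mu^-\}\ge n/N$. The interior of the frame contains $n\mu^0\le8tN^{-\beta}m\le m/N^\kappa$ points of $P$. ∎

## 5 Random Point Sets – Proof of Theorem 3

When a single lock covers nearly all points, the argument of Hernando et al. [12] applies directly.

**Lemma 12.** *If $P$ has a lock of size $m\ge1$, then $\operatorname{diam}(\mathcal F(P))\ge3m-1$.*

*Proof.* Extend the red and the blue edges of the lock to trees $T$ and $T'$. By Lemma 5, each of the $2m$ blue edges of the lock crosses at least $m$ edges of $T$. So the first of them to be inserted cannot appear before the $m$-th flip. The others need $2m-1$ further flips. ∎

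*Proof of Theorem 3.* Scale $K$ to have area 1, and take a chord $ab$ that halves the area. Take supporting lines of $K$ at $a$ and $b$, and translate each of them slightly into $K$. On each translated line, choose a short segment in the interior of $K$ that crosses $ab$.

If the translations are small and the segments are short enough, the two segments are the posts of a frame, and each flank contains more than $\frac12-\frac\varepsilon8$ of the area of $K$. This remains true when each of the four vertices moves within a sufficiently small disk in $K$.

With probability tending to 1, each disk contains one of the first $\lfloor\sqrt n\rfloor$ random points. Form a frame from four such points. The remaining points are independent of this frame. By Chebyshev's inequality, with probability tending to 1 each flank contains at least $(\frac12-\frac\varepsilon4)n$ of them. Lemma 12 completes the proof. ∎

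## 6 Discussion and Open Problems

Together with the upper bounds for convex position in [9] and [4], our results give
$$\tfrac54n-o(n)\ \le\ \min_{|P|=n}\operatorname{diam}(\mathcal F(P))\ \le\ \tfrac53n-3$$
and
$$\tfrac32n-o(n)\ \le\ \min_{|P|=n}\operatorname{diam}(\mathcal R(P))\ \le\ \tfrac74(n-1).$$
Theorem 2 also applies to operations that are special rotations, such as empty-triangle rotations and edge slides [14].

Does every point set satisfy $\operatorname{diam}(\mathcal F(P))\ge\frac32n-o(n)$? Our locks already cover almost all points, so the loss occurs in Lemma 7(i), where a parking edge may serve two locked pairs. The example in [2] shows that shortest flip sequences do share parking edges in this way. To reach $\frac32$ with locks, one would have to place them so that this is rarely possible.

We also do not know whether convex position asymptotically minimizes the diameter. Finally, can the error term $O(n/\log^cn)$ be reduced to $O(n^{1-c})$?
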